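\documentclass[10pt]{article}

\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\Fin}{\mathscr{F}in}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hD}{\widehat{\cD}}
\newcommand{\pp}{\mathbin{\square}}
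\newcommand{\exc}[1]{^{(#1)}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\tcofib}{tcofib}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\id}{id}

\title{The Blakers-Massey Theorem for the Goodwillie Tower\\ beyond Higher Topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anel, Biedermann, Finster and Joyal proved a Blakers-Massey theorem for the Goodwillie tower by a method which requires the target of the functors to be a higher topos. We prove this theorem and its dual for functors with values in any differentiable $\infty$-category with finite colimits, and for cubes of every dimension. We then identify the first obstruction and determine the optimal range for each target. An example shows that the theorem fails for general presentable targets. The method also applies to arbitrary left exact localizations of sheaves with coefficients, and hence to orthogonal calculus.
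\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Goodwillie tower \cite{G03} measures a natural transformation $f$ by its \emph{order}, the least $n$ for which $P_nf$ is not invertible. Anel, Biedermann, Finster and Joyal showed that order behaves like connectivity. For functors to spaces, the pushout square of a $P_m$-equivalence and a $P_n$-equivalence is cartesian up to a $P_{m+n+1}$-equivalence \cite[Thm.~3.4.1]{ABFJ18}. In other words, orders add.

As they point out, their argument needs the target of the functors to be a topos. Goodwillie's calculus is available for many other targets, such as ring spectra, algebras over an operad, motivic spaces, or $\infty$-categories. In this article we remove the restriction. Let $\cC$ have finite colimits and a terminal object. Let $\cD$ be \emph{differentiable}, by which we mean that it has finite limits, finite colimits and sequential colimits, and that sequential colimits commute with finite limits.

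\medskip
\noindent{\bf Theorem~\ref{thm:bm}}
Let $\cX$ be a strongly cocartesian $r$-cube of functors $\cC\to\cD$ whose edges in direction $i$ have order at least $p_i$. Then the gap map
\[ \cX(\emptyset)\to\lim_{U\neq\emptyset}\cX(U) \]
has order at least $p_1+\dots+p_r$. If $\cX$ is strongly cartesian instead, the same bound holds for its cogap map.
\medskip

For $r=2$ and spaces these are the two main theorems of \cite{ABFJ18}. We deduce both statements from a result on arbitrary cubes. A \emph{weight} $w$ is a monotone subadditive function on sets of directions. A cube is \emph{$w$-cartesian} if the gap map of each face with set of directions $T$ has order at least $w(T)$, and \emph{$w$-cocartesian} if this holds for the cogap maps.

\medskip
\noindent{\bf Theorem~\ref{thm:weights}}
A cube of functors $\cC\to\cD$ is $w$-cartesian if and only if it is $w$-cocartesian. This property is preserved by composition with any functor between differentiable categories that preserves sequential colimits.
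\medskip

The bound of Theorem~\ref{thm:bm} is sharp for spaces, while for a stable target and $r\geq2$ the gap map is invertible. We determine the best bound for every target. If all $p_i$ are positive, the functors in the cube take a common value $d$ at the terminal object.

\medskip
\noindent{\bf Theorem~\ref{thm:optimal}}
Let $r\geq2$, and let $s$ be the least $k\geq r$ such that the $k$-th derivative of the identity of $\cD$ at $d$ is nontrivial. Then the gap map of the strongly cocartesian cube $\cX$ has order at least
\[ p_1+\dots+p_r+(s-r). \]
This bound is attained for all $\cD$, $d$ and $p_1,\dots,p_r\geq1$, by functors defined on finite pointed spaces.
\medskip

The full statement also gives the optimal range in the dual theorem, and Corollary~\ref{cor:obstruction} computes the first obstruction. Finally, $P_n$-equivalences make sense for every presentable target, so one may ask whether differentiability can be dropped. It cannot: Theorem~\ref{thm:counterexample} gives a presentable category for which the Blakers-Massey theorem is false.

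The proof of Theorem~\ref{thm:weights} starts by embedding $\cD$ in a topos, compatibly with finite limits and sequential colimits. For ordinary categories such embeddings were studied by Garner and Lack \cite{GL12}. The embedding does not preserve pushouts, so it does not transport the Blakers-Massey theorem directly. It does show that \emph{every} functor preserving sequential colimits turns $w$-cartesian cubes into $w$-cocartesian ones. We apply this to functors defined on categories of diagrams in $\cD$, namely the source and the target of the gap map, and the pushout functor. The argument resembles Hadamard's lemma, by which a function vanishing on each coordinate hyperplane is divisible by the product of the coordinates. From \cite{ABFJ18} we use only the theorem on pushout products. The generalized Blakers-Massey theorem of \cite{ABFJ20} is not needed.

Let us place these results among earlier ones. The cubical statements are modelled on the connectivity estimates for spaces in \cite[Thms.~2.3--2.6]{G92}, which Ching and Harper extended to structured ring spectra \cite{CH16}. After \cite{ABFJ18}, its authors defined a product of left exact localizations of any topos and showed that the Goodwillie tower is a tower of powers \cite{ABFJ23}. They later did the same for the Weiss tower and deduced a Blakers-Massey theorem for it \cite[Section~7.4]{ABFJ26}. These results still take place inside a topos. Appendix~\ref{sec:appendix} extends the theorem in this generality to sheaves with coefficients in any presentable category with left exact filtered colimits. For one-dimensional cubes, the second assertion of Theorem~\ref{thm:weights} is the familiar fact that finitary functors preserve $P_n$-equivalences, which is used in the chain rule of Arone and Ching \cite{AC11}. Blans and Blom proved the chain rule for pointed differentiable categories \cite{BB24}. We do not use it.

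As in \cite{ABFJ18}, the prefix $\infty$ is omitted from now on, and all limits, colimits and mapping spaces are the homotopy invariant ones.

\section{Prerequisites}

In this section we fix notation, prove two lemmas on cubes, and construct the enveloping topos. We write $\cS$ for the category of spaces and $[\cC,\cD]$ for a category of functors. Outside the appendix we regard $\cC$ and $\cD$ as small, enlarging the universe if necessary.

\subsection{Differentiable categories}

\begin{definition}
A category is \emph{differentiable} if it has finite limits, finite colimits and sequential colimits, and sequential colimits commute with finite limits. A functor is \emph{finitary} if it preserves sequential colimits.
\end{definition}

This is \cite[Def.~6.1.1.6]{HA}, with finite colimits added so that pushouts exist. Compactly generated categories, topoi and cocomplete stable categories are differentiable. If $\cD$ is differentiable, so is $[J,\cD]$ for every finite poset $J$.

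Unless stated otherwise, $\cD$ and $\cD'$ are differentiable, and $\cC$ has finite colimits and a terminal object $1$. A functor is \emph{$n$-excisive} if it takes strongly cocartesian $(n+1)$-cubes to cartesian cubes. These functors form a full subcategory $[\cC,\cD]\exc n$.

\begin{proposition}[{\cite{G03}, \cite[Section~6.1.1]{HA}}]
The inclusion of $[\cC,\cD]\exc n$ in $[\cC,\cD]$ has a left exact left adjoint $P_n$, given by
\[ P_nF=\colim_k T_n^kF,\qquad T_nF(K)=\lim_{\emptyset\neq U\subseteq\{0,\dots,n\}}F(K\star U). \]
\end{proposition}

We let $P_{-1}F$ be the terminal functor.

\begin{definition}
The \emph{order} $\ord f$ of a map $f$ in $[\cC,\cD]$ is the least $n\geq0$ such that $P_nf$ is not invertible, or $\infty$ if there is no such $n$.
\end{definition}

Thus $\ord f\geq p$ means that $f$ is a $P_{p-1}$-equivalence. The maps of order at least $p$ satisfy two-out-of-three, and they are closed under finite limits, finite colimits and sequential colimits of arrows. In particular they are stable under base change, cobase change and sequential composition. A left exact finitary functor $\cD\to\cD'$ commutes with $P_n$, so it does not decrease orders. Orders in $[\cC,[J,\cD]]$ are computed componentwise.

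\subsection{Cubes and weights}\label{sec:cubes}

Let $I$ be a finite set and $P(I)$ its poset of subsets. An \emph{$I$-cube} is a functor $\cX$ on $P(I)$. Its \emph{gap map} and \emph{cogap map} are
\[ \cX(\emptyset)\to\lim_{U\neq\emptyset}\cX(U)\qquad\text{and}\qquad\colim_{U\neq I}\cX(U)\to\cX(I). \]
For disjoint $B,T\subseteq I$ with $T\neq\emptyset$, the \emph{$T$-face at $B$} is the $T$-cube $U\mapsto\cX(B\cup U)$. It is \emph{initial} if $B=\emptyset$ and \emph{final} if $B=I\setminus T$. The gap maps of the final faces are the \emph{matching maps}
\[ m_B:\cX(B)\to\lim_{U\supsetneq B}\cX(U),\qquad B\neq I. \]
A cube is \emph{strongly (co)cartesian} if its faces of dimension at least $2$ are (co)cartesian. It is \emph{degenerate} if all edges in some direction are invertible. A degenerate cube is both cartesian and cocartesian.

A cube in $[\cC,\cD]$ is \emph{$p$-cartesian} if its gap map has order at least $p$. This means that its image in $[\cC,\cD]\exc{p-1}$ is cartesian. Similarly it is \emph{$p$-cocartesian} if its cogap map has order at least $p$, that is, if this image is cocartesian.

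\begin{definition}
A \emph{weight} on $I$ is a function $w:P(I)\to\mathbb N$ with $w(\emptyset)=0$ and
\[ w(T)\leq w(T\cup T')\leq w(T)+w(T') \]
for all $T,T'\subseteq I$. An $I$-cube in $[\cC,\cD]$ is \emph{$w$-cartesian} if all its $T$-faces are $w(T)$-cartesian, for all $T\neq\emptyset$. We define \emph{$w$-cocartesian} cubes in the same way.
\end{definition}

These properties pass to faces. We write $w$ also for its restriction to a subset of $I$.

\begin{lemma}\label{lem:faces}
A cube is $w$-cartesian as soon as its final $T$-face is $w(T)$-cartesian for all $T$. Dually, being $w$-cocartesian can be checked on initial faces.
\end{lemma}

\begin{proof}
We treat the $T$-face at $B$ by induction on the size of $I\setminus(B\cup T)$. If $i$ lies in this set, the $(T\cup\{i\})$-face at $B$ is a map from our face to the $T$-face at $B\cup\{i\}$. These two other faces are $w(T)$-cartesian, by induction and the monotonicity of $w$. The claim follows from the pasting law for cartesian cubes \cite[Prop.~1.6]{G92} in $[\cC,\cD]\exc{w(T)-1}$.
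\end{proof}

The next lemma is the coskeletal filtration of a cube, taken one vertex at a time.

\begin{lemma}\label{lem:tower}
Let $\cX$ be an $I$-cube in a finitely complete category. There are maps of cubes $\cX=\cX^N\to\dots\to\cX^0$, with $\cX^0$ constant, such that:
\begin{enumerate}
\item[\emph{(1)}] Each matching map of $\cX^k$ is either invertible or the corresponding matching map of $\cX$.
\item[\emph{(2)}] For each $k\geq1$ there is $B\subsetneq I$ such that $\cX^k(U)\to\cX^{k-1}(U)$ is invertible for $U\not\subseteq B$, is the matching map $m_B$ of $\cX$ for $U=B$, and is the base change of $m_B$ along $\cX^{k-1}(U)\to\cX^{k-1}(B)$ for $U\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the subsets of $I$ as $B_0=I,B_1,\dots,B_N=\emptyset$ by non-increasing size. Let $\cX^k$ be the right Kan extension of the restriction of $\cX$ to the upward closed subposet $J_k=\{B_0,\dots,B_k\}$. Its matching map at $B$ is that of $\cX$ if $B\in J_k$, and is invertible otherwise by transitivity of Kan extensions.

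For (2) take $B=B_k$. The object $\cX^k(U)$ is the limit of $\cX$ over $\{V\in J_k: V\supseteq U\}$. If $U\not\subseteq B$, this poset is contained in $J_{k-1}$. If $U\subseteq B$, it is the union of the upward closed subposets $\{V\in J_{k-1}:V\supseteq U\}$ and $\{V:V\supseteq B\}$, whose intersection is $\{V:V\supsetneq B\}$. This gives the required pullback.
\end{proof}

\begin{lemma}\label{lem:step}
Let $B\subsetneq I$ and let $\cY\to\cY'$ be a map of $I$-cubes in a finitely cocomplete category. Suppose that it is invertible at every $U\not\subseteq B$, and that its restriction to $P(B)$ is cocartesian as a cube of dimension $|B|+1$. Then $\cY$ and $\cY'$ have isomorphic cogap maps.
\end{lemma}

\begin{proof}
Put $T=I\setminus B$. For $A\subseteq T$ let $L(A)=\colim_{V\subsetneq B}\cY(A\cup V)$, and define $L'(A)$ likewise. The poset of proper subsets $A\cup V$ of $I$ is the union of the downward closed subposets $\{A\neq T\}$ and $\{V\neq B\}$. Since the poset of proper subsets of $T$ is contractible, we obtain
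\[ \colim_{U\neq I}\cY(U)=\colim_{A\subsetneq T}\Big(\cY(A\cup B)\sqcup_{L(A)}L(T)\Big), \]
and the same formula for $\cY'$. We have $L(T)=L'(T)$, and the terms with $A\neq\emptyset$ agree. The terms with $A=\emptyset$ agree because $\cY'(B)=\cY(B)\sqcup_{L(\emptyset)}L'(\emptyset)$. Finally, $\cY(I)=\cY'(I)$.
\end{proof}

\subsection{The enveloping topos}

Let $\Sigma$ be a set of maps in a topos. By the main theorem of \cite{ABFJ22}, the objects which are local for all base changes of the maps in $\Sigma$ and of their iterated diagonals form an accessible left exact localization. In a presheaf topos every base change of a map is a colimit of base changes to representables. This gives the following criterion.

\begin{lemma}\label{lem:sheaves}
Let $\Sigma$ be a set of maps of presheaves which is closed under diagonals and under base change along maps from representables. Then the $\Sigma$-local presheaves form an accessible left exact localization.\qed
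\end{lemma}

\begin{proposition}\label{prop:envelope}
Let $\hD\subseteq\PSh(\cD)$ consist of the presheaves that take sequential colimits to limits.
\begin{enumerate}
\item[\emph{(1)}] The category $\hD$ is a topos, and the Yoneda embedding $j:\cD\to\hD$ is left exact and finitary. In particular $j$ does not decrease orders.
\item[\emph{(2)}] Let $H:\cD\to\cD'$ be finitary and let $M:\cC\to\cD'$ be $n$-excisive. There is an $n$-excisive functor $M^H:\cC\to\hD$ with
\[ \Map(HF,M)\simeq\Map(jF,M^H), \]
naturally in $F\in[\cC,\cD]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Write $y:\cD\to\PSh(\cD)$ for the Yoneda embedding. Let $\Sigma$ consist of the maps $\colim y(a_k)\to\colim y(b_k)$ induced by maps of sequences for which $\colim a_k\to\colim b_k$ is invertible in $\cD$. The objects of $\hD$ are $\Sigma$-local, and taking $b_k$ constant gives the converse.

The diagonal of such a map is induced by $a_k\to a_k\times_{b_k}a_k$. A map $y(x)\to\colim y(b_k)$ factors through some $y(b_l)$, and the base change along it is induced by $a_k\times_{b_k}x\to x$ for $k\geq l$. Both maps lie in $\Sigma$ because $\cD$ is differentiable. So $\hD$ is a topos by Lemma~\ref{lem:sheaves}. The functor $j$ preserves limits, and it is finitary because the reflection inverts $\Sigma$.

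(2). Put $M^H(K)=\Map_{\cD'}(H(-),M(K))$. This presheaf lies in $\hD$ since $H$ is finitary. The functor $M^H$ is $n$-excisive since limits in $\hD$ are computed objectwise. By the Yoneda lemma, both mapping spaces are the end of $\Map_{\cD'}(HF(K),M(K'))$.
\end{proof}

The \emph{pushout product} $f\pp g$ of $f:A\to B$ and $g:A'\to B'$ is the map $(A\times B')\sqcup_{A\times A'}(B\times A')\to B\times B'$. If $B=B'$, the \emph{fiberwise join} of $f$ and $g$ is the cogap map of their pullback square. In a topos it is the base change of $f\pp g$ along the diagonal of $B$.

\begin{proposition}[after Anel-Biedermann-Finster-Joyal]\label{prop:join}
Let $\cE$ be a topos. If $f$ and $g$ are maps in $[\cC,\cE]$ of orders at least $p$ and $q$, then $f\pp g$ has order at least $p+q$. If they have a common target, the same holds for their fiberwise join.
\end{proposition}

\begin{proof}
The map $B\times g$ is the composite of a cobase change of $A\times g$ with $f\pp g$. This settles the case $p=0$, and $q=0$ is symmetric. For $p,q\geq1$ and $\cE=\cS$ the statement is \cite[Thm.~3.3.4(4)]{ABFJ18}. It follows objectwise for presheaf topoi.

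In general choose a left exact reflection $a$ from a presheaf topos onto $\cE$. It commutes with $P_{p-1}$. Regard $f$ as a map of presheaf-valued functors, and form there the map $u:A\to B\times_{P_{p-1}B}P_{p-1}A$. Then $\ord u\geq p$ by left exactness, and $a(u)\simeq f$ since $a(P_{p-1}f)$ is invertible. In the same way $g\simeq a(v)$ with $\ord v\geq q$. Hence $f\pp g\simeq a(u\pp v)$ has order at least $p+q$.
\end{proof}

\section{Cartesian and Cocartesian Estimates}

We first prove one implication of Theorem~\ref{thm:weights} for a topos, and then derive the whole theorem from it. Throughout, $w$ is a weight on a nonempty finite set $I$.

\subsection{Cubes in a topos}\label{sec:topos}

\begin{lemma}\label{lem:topos}
If $\cE$ is a topos, every $w$-cartesian cube $\cX$ in $[\cC,\cE]$ is $w$-cocartesian.
\end{lemma}

\begin{proof}
We use induction on $|I|$, so it is enough to show that $\cX$ is $w(I)$-cocartesian. Consider the cubes $\cX^k$ of Lemma~\ref{lem:tower}. They are $w$-cartesian by part (1) of that lemma and Lemma~\ref{lem:faces}.

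Fix $k\geq1$ and the corresponding subset $B\subsetneq I$. Let $\cZ$ be the restriction of $\cX^{k-1}$ to $P(B)$. Its cogap map has order at least $w(B)$, by induction if $B\neq\emptyset$ and trivially otherwise. The restriction of $\cX^k$ to $P(B)$ is the base change $\cZ'$ of $\cZ$ along $m_B$, and $\ord m_B\geq w(I\setminus B)$. Since colimits in $\cE$ are stable under base change, the cogap map of the cube $\cZ'\to\cZ$ is the fiberwise join of $m_B$ and the cogap map of $\cZ$. By Proposition~\ref{prop:join} its order is at least
\[ w(B)+w(I\setminus B)\geq w(I). \]
Lemma~\ref{lem:step}, applied in $[\cC,\cE]\exc{w(I)-1}$, shows that $\cX^k$ is $w(I)$-cocartesian if $\cX^{k-1}$ is. The constant cube $\cX^0$ is cocartesian, so the result follows.
\end{proof}

\subsection{Transport along finitary functors}\label{sec:transport}

In the next two propositions $H:\cD\to\cD'$ is finitary and $\cX$ is a $w$-cartesian $I$-cube in $[\cC,\cD]$. This hypothesis passes to faces, so in each proof it suffices to estimate the whole cube.

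\begin{proposition}\label{prop:cocart}
The cube $H\cX$ is $w$-cocartesian.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:envelope}(1) the cube $j\cX$ is $w$-cartesian. By Lemma~\ref{lem:topos} it is $w(I)$-cocartesian. Hence for every $(w(I)-1)$-excisive functor $M:\cC\to\cD'$ the cube of spaces
\[ \Map(H\cX,M)\simeq\Map(j\cX,M^H) \]
is cartesian. This says that $H\cX$ is $w(I)$-cocartesian.
\end{proof}

The following step is the heart of the argument.

\begin{proposition}\label{prop:cart}
The cube $H\cX$ is $w$-cartesian.
\end{proposition}

\begin{proof}
Let $\cA=[P(I),\cD]$ be the differentiable category of $I$-cubes in $\cD$. Define $H_0,H_1:\cA\to\cD'$ by
\[ H_0(\cY)=H\cY(\emptyset),\qquad H_1(\cY)=\lim_{U\neq\emptyset}H\cY(U). \]
Both are finitary, since $\cD'$ is differentiable. The gap map is a natural transformation $\gamma:H_0\to H_1$, and it is invertible on degenerate cubes.

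Define an $I$-cube $\widetilde\cX$ in $[\cC,\cA]$ by
\[ \widetilde\cX(S)=\big(U\mapsto\cX(S\cap U)\big). \]
For fixed $U$, a $T$-face of $S\mapsto\cX(S\cap U)$ is a $T$-face of $\cX$ if $T\subseteq U$, and is degenerate otherwise. So $\widetilde\cX$ is $w$-cartesian. By Proposition~\ref{prop:cocart}, both horizontal maps in the square
\[
\begin{tikzcd}
\colim_{S\neq I}H_0\widetilde\cX(S)\ar[r]\ar[d] & H_0\widetilde\cX(I)\ar[d,"\gamma"]\\
\colim_{S\neq I}H_1\widetilde\cX(S)\ar[r] & H_1\widetilde\cX(I)
\end{tikzcd}
\]
have order at least $w(I)$. The left map is invertible, because $\widetilde\cX(S)$ is degenerate for $S\neq I$. Hence the right map has order at least $w(I)$. As $\widetilde\cX(I)=\cX$, it is the gap map of $H\cX$.
\end{proof}

\begin{theorem}\label{thm:weights}
An $I$-cube $\cX$ in $[\cC,\cD]$ is $w$-cartesian if and only if it is $w$-cocartesian. In this case $H\cX$ has both properties for every finitary functor $H:\cD\to\cD'$.
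\end{theorem}

\begin{proof}
By the two propositions it remains to show that a $w$-cocartesian cube $\cX$ is $w$-cartesian. We use induction on $|I|$, so it is enough to show that $\cX$ is $w(I)$-cartesian.

The dual of Lemma~\ref{lem:tower} gives maps $\cX_0\to\dots\to\cX_N=\cX$ with $\cX_0$ constant. All these cubes are $w$-cocartesian by Lemma~\ref{lem:faces}. For each $k\geq1$ there is a nonempty $T\subseteq I$ with the following properties. The map $\cX_{k-1}\to\cX_k$ is invertible at every $U\not\supseteq T$. On the remaining vertices it is the map $\cZ\to\cZ'$ from the cube
\[ \cZ(V)=\cX_{k-1}(T\cup V),\qquad V\subseteq B:=I\setminus T, \]
to its cobase change along $\ell:\cZ(\emptyset)\to\cX(T)$, the cogap map of the initial $T$-face of $\cX$. We have $\ord\ell\geq w(T)$, and $\cZ$ is $w$-cartesian by induction.

Add a new direction $0$ to $B$ and define a $(B\sqcup\{0\})$-cube of spans by
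\begin{align*}
\cW(V)&=\big(\cZ(V)\leftarrow\cZ(\emptyset)\xrightarrow{\ \id\ }\cZ(\emptyset)\big),\\
\cW(V\cup\{0\})&=\big(\cZ(V)\leftarrow\cZ(\emptyset)\xrightarrow{\ \ell\ }\cX(T)\big)
\end{align*}
for $V\subseteq B$. Put $w'(V)=w(V)$ and $w'(V\cup\{0\})=w(V)+w(T)$. This is a weight, and $\cW$ is $w'$-cartesian: in each of the three components of the span, every face is degenerate, or a face of $\cZ$, or the edge $\ell$.

The pushout functor from spans in $\cD$ to $\cD$ is finitary, and it takes $\cW$ to the cube $\cZ\to\cZ'$. By Proposition~\ref{prop:cart} this cube is $(w(B)+w(T))$-cartesian, hence $w(I)$-cartesian. The dual of Lemma~\ref{lem:step}, applied in $[\cC,\cD]\exc{w(I)-1}$, shows that $\cX_k$ is $w(I)$-cartesian if $\cX_{k-1}$ is. Since $\cX_0$ is cartesian, we are done.
\end{proof}

\subsection{The Blakers-Massey theorem for differentiable targets}

\begin{theorem}[Blakers-Massey theorem and its dual]\label{thm:bm}
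Let $\cX$ be an $r$-cube in $[\cC,\cD]$ whose edges in direction $i$ have order at least $p_i\geq0$.
\begin{enumerate}
\item[\emph{(1)}] If $\cX$ is strongly cocartesian, its gap map has order at least $p_1+\dots+p_r$.
\item[\emph{(2)}] If $\cX$ is strongly cartesian, its cogap map has order at least $p_1+\dots+p_r$.
\end{enumerate}
In particular, the gap map of the pushout square of a $P_m$-equivalence and a $P_n$-equivalence is a $P_{m+n+1}$-equivalence, and so is the cogap map of a pullback square of two such maps.
\end{theorem}

\begin{proof}
Put $w(T)=\sum_{i\in T}p_i$. The cube is $w$-cocartesian in case (1) and $w$-cartesian in case (2). Apply Theorem~\ref{thm:weights}.
\end{proof}

For general cubes we obtain the analogues of \cite[Thms.~2.5 and~2.6]{G92}.

\begin{cor}
Let $T\mapsto p(T)\in\mathbb N$ be monotone on the nonempty subsets of $I$. Let $p$ be the minimum of $\sum_\alpha p(T_\alpha)$ over all partitions $\{T_\alpha\}$ of $I$. If each initial $T$-face of $\cX$ is $p(T)$-cocartesian, then $\cX$ is $p$-cartesian. If each final $T$-face is $p(T)$-cartesian, then $\cX$ is $p$-cocartesian.
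\end{cor}

\begin{proof}
The same minimum over partitions of $T$ defines a weight with $w(T)\leq p(T)$ and $w(I)=p$. Apply Lemma~\ref{lem:faces} and Theorem~\ref{thm:weights}.
\end{proof}

As in \cite[Section~3.5]{ABFJ18}, delooping results follow. Here is the theorem of Arone, Dwyer and Lesh \cite[Thm.~4.2]{ADL08} for a general target.

\begin{cor}
Let $\cD$ be pointed and $n\geq1$. The $(2n-1)$-excisive functors $F:\cC\to\cD$ with $P_{n-1}F=*$ form a stable category.
\end{cor}

\begin{proof}
This category is pointed and closed under finite limits and colimits in $[\cC,\cD]\exc{2n-1}$. All its maps have order at least $n$. By Theorem~\ref{thm:weights} with $w(T)=n|T|$, a square in it is cartesian if and only if it is cocartesian.
\end{proof}

\section{The Optimal Range}

We now determine by how much Theorem~\ref{thm:bm} can be improved for a given target. We then show that it fails for general presentable targets.

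\subsection{Reduced functors}\label{sec:reduced}

Let $\cX$ be a cube in $[\cC,\cD]$ whose edges have positive order. Its value at $1\in\cC$ is a constant cube on some object $d$, and we say that $\cX$ is \emph{based at $d$}. Let $\cC_*=\cC_{1/}$, and let $\cD_d$ be the category of pointed objects of $\cD_{/d}$. Both are pointed, and $\cD_d$ is differentiable. Restriction turns $\cX$ into a cube of functors $\cC_*\to\cD_d$ which are \emph{reduced}, meaning that they preserve the zero object.

This passage changes no orders. The functor $\cC_*\to\cC$ preserves the joins $K\star U$. The functor $\cD_d\to\cD$ is conservative and preserves sequential colimits, as well as finite limits and colimits of contractible shape. So both are compatible with $P_n$ for $n\geq0$, and with gap and cogap maps. Moreover, a map of $n$-excisive functors on $\cC$ is invertible if it is so on $\cC_*$, because $F\simeq T_nF$ and $K\star U$ has a point for $U\neq\emptyset$.

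Until the end of Section~\ref{sec:obstruction} we therefore assume that $\cC$ and $\cD$ are pointed and that all functors $\cC\to\cD$ are reduced. Every map then has positive order. We write $\ord A$ for the common order of $*\to A$ and $A\to*$.

\begin{lemma}\label{lem:fibers}
Let $f:F\to G$ have order at least $p$. Then the maps
\[ F\to\fib(G\to\cofib f)\qquad\text{and}\qquad\cofib(\fib f\to F)\to G \]
have order at least $p+1$. Moreover, $\ord f=\ord(\fib f)=\ord(\cofib f)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:bm} to the pushout of $f$ along $F\to*$ and to its pullback along $*\to G$. This gives the first assertion. The fiber and the cofiber have order at least $\ord f$. Suppose that $\ord f=p$ is finite. If $\cofib f$ had order at least $p+1$, so would $\fib(G\to\cofib f)\to G$, and hence so would $f$. The argument for the fiber is the same.
\end{proof}

In particular $\Omega$ and $\Sigma$ preserve the order of an object. The gap map of a cube has the order of the total fiber $\tfib\cX$, and the cogap map has the order of the total cofiber $\tcofib\cX$.

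To treat both cases together we use the reduced $1$-excisive functor $Q=P_1(\id_\cD)=\colim\Omega^m\Sigma^m$. If $\ord A\geq p$, then $A\to\Omega\Sigma A$ has order at least $p+1$ by the lemma. So do the later maps in the colimit, and therefore $\ord QA=\ord A$. Since $Q$ takes cofiber sequences to fiber sequences, $\tfib Q\cX\simeq\Omega^rQ(\tcofib\cX)$ for an $r$-cube $\cX$. Thus the cogap map of $\cX$ has the order of $\tfib Q\cX$.

\subsection{The first obstruction}\label{sec:obstruction}

Fix a symbol $\epsilon\in\{\vee,\times\}$. A cube \emph{of type $\vee$} is a strongly cocartesian cube, and a cube \emph{of type $\times$} is a strongly cartesian one. Define the \emph{defect} $\delta$ and the model cubes $\cZ(x_1,\dots,x_k)$ of type $\epsilon$ by
\[
\begin{array}{lll}
\epsilon=\vee:\quad & \delta\cX=\tfib\cX, \quad& \cZ(x_1,\dots,x_k)(U)=\bigvee_{i\notin U}x_i,\\[1mm]
\epsilon=\times:\quad & \delta\cX=\tfib Q\cX,\quad & \cZ(x_1,\dots,x_k)(U)=\prod_{i\in U}x_i.
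\end{array}
\]
So $\ord\delta\cX$ is the order of the gap map in the first case and of the cogap map in the second. The functor $\Phi_k=\delta\cZ:\cD^k\to\cD$ is reduced in each variable. Its multilinearization
\[ \partial^\epsilon_k(x_1,\dots,x_k)=\colim_m\Omega^{km}\Phi_k(\Sigma^mx_1,\dots,\Sigma^mx_k) \]
is reduced and $1$-excisive in each variable \cite[Section~6.1.3]{HA}. For $\epsilon=\vee$, the functor $\Phi_k$ is the $k$-th cross effect of the identity, and $\partial_k^\vee$ is the \emph{$k$-th derivative of the identity}. For $\epsilon=\times$ we obtain the multilinearized $k$-fold smash product, looped $k$ times.

For $r\geq2$ and $e\geq0$ consider the following statement.
\begin{quote}
$E(r,e)$: If $\cX$ is an $r$-cube of type $\epsilon$ whose edges in direction $i$ have order at least $p_i\geq1$, then $\ord\delta\cX\geq p_1+\dots+p_r+e$.
\end{quote}
Theorem~\ref{thm:bm} gives $E(r,0)$ for all $r$. For such a cube, with $I=\{1,\dots,r\}$, we put $p=\sum p_i$ and
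\[
A_i=\begin{cases}\fib\big(\cX(\emptyset)\to\cX(\{i\})\big)&\text{if }\epsilon=\vee,\\ \cofib\big(\cX(I\setminus\{i\})\to\cX(I)\big)&\text{if }\epsilon=\times.\end{cases}
\]
In both cases $\ord A_i\geq p_i$.

\begin{proposition}\label{prop:comparison}
Assume $E(r,e)$ and $E(r+1,e)$. Then $\delta\cX$ and $\partial^\epsilon_r(A_1,\dots,A_r)$ are connected by a zigzag of maps of order at least $p+e+1$.
\end{proposition}

\begin{proof}
Call a map or an object \emph{negligible} if its order is at least $p+e+1$. By Lemma~\ref{lem:fibers}, a map is negligible exactly when its fiber is. By assumption, a cube of type $\epsilon$ and dimension $r$ or $r+1$ has negligible defect if the bounds on its edges add up to $p+1$. We will also use that maps of cubes $\cW\to\cW'\to\cW''$ give a fiber sequence
\begin{equation}\label{eq:octahedron}
\delta(\cW\to\cW')\to\delta(\cW\to\cW'')\to\delta(\cW'\to\cW'').
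\end{equation}

\emph{Step 1: comparison of $\delta\cX$ with $\Phi_r(A_1,\dots,A_r)$.} Write $\cZ=\cZ(A_1,\dots,A_r)$.

Let $\epsilon=\vee$. The cube $\cX$ is generated under pushouts by its initial edges $f_i:Y\to Y_i$. Factor $f_i$ as
\[ Y\xrightarrow{f_i'}\cofib(A_i\to Y)\xrightarrow{h_i}Y_i. \]
Then $\ord f_i'\geq p_i$, and $\ord h_i\geq p_i+1$ by Lemma~\ref{lem:fibers}. The cube $\cX'$ generated by the $f_i'$ is the cobase change of $\cZ$ along $\bigvee A_i\to Y$. So $\cZ\to\cX'$ is a strongly cocartesian $(r+1)$-cube with bounds $p_1,\dots,p_r,1$, and $\delta\cZ\to\delta\cX'$ is negligible.

Now pass from $\cX'$ to $\cX$ by replacing $f_i'$ with $f_i$, one index at a time. At step $i$, let $\cW$ be the $(r-1)$-cube generated by the other edges, and let $\cW'$ and $\cW''$ be its cobase changes along $f_i'$ and $f_i$. The step induces the first map of \eqref{eq:octahedron}. The $r$-cube $\cW'\to\cW''$ is strongly cocartesian and has $h_i$ as its initial edge in direction $i$. Its defect is therefore negligible, and so is that first map.

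Let $\epsilon=\times$. Now $\cX$ is generated under pullbacks by its final edges $f_i:Y_i\to Y$. Factor $f_i$ as
\[ Y_i\xrightarrow{h_i}\fib(Y\to A_i)\xrightarrow{f_i'}Y, \]
with $\ord f_i'\geq p_i$ and $\ord h_i\geq p_i+1$. The cube $\cX'$ generated by the $f_i'$ is the base change of $\cZ$ along $Y\to\prod A_i$. As before, $\delta\cX'\to\delta\cZ$ is negligible. To replace $f_i$ with $f_i'$, let $\cW''$ be generated by the other edges, and let $\cW'$ and $\cW$ be its base changes along $f_i'$ and $f_i$. The replacement induces the second map of \eqref{eq:octahedron}. Its fiber $\delta(\cW\to\cW')$ is negligible, since this strongly cartesian cube has $h_i$ as its final edge in direction $i$.

\emph{Step 2: multilinearization.} We claim that for any functors $A_i$ with $\ord A_i\geq p_i$, the canonical maps
\[ t_i:\Phi_r(A_1,\dots,A_r)\to\Omega\Phi_r(A_1,\dots,\Sigma A_i,\dots,A_r) \]
are negligible. By symmetry let $i=1$. Write $\Phi(x)=\Phi_r(x,A_2,\dots,A_r)$ and $\cZ_1=\cZ(A_2,\dots,A_r)$. According to the type, $\Phi(x)$ is the fiber of $\delta(x\vee\cZ_1)\to\delta\cZ_1$ or of $\delta\cZ_1\to\delta(x\times\cZ_1)$. A constant cube of positive dimension has trivial total fiber. So for any cube $\cY$ of positive dimension we have, respectively,
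\[ \tfib\Phi\cY\simeq\delta(\cY\boxplus\cZ_1)\qquad\text{or}\qquad\tfib\Phi\cY\simeq\Omega\,\delta(\cY\boxtimes\cZ_1). \]
Here $\cY\boxplus\cZ_1$ and $\cY\boxtimes\cZ_1$ are the cubes with vertices $\cY(U)\vee\cZ_1(V)$ and $\cY(U)\times\cZ_1(V)$. The relevant one is of type $\epsilon$ if $\cY$ is. Hence the gap map of $\Phi\cY$ is negligible whenever $\cY$ is a map or a square of type $\epsilon$ whose bounds add up to $p_1+1$.

If $\epsilon=\vee$, take for $\cY$ the pushout square defining $\Sigma A_1$. The gap map of $\Phi\cY$ is $t_1$. If $\epsilon=\times$, factor $t_1$ as
\[ \Phi(A_1)\to\Phi(\Omega\Sigma A_1)\to\Omega\Phi(\Sigma A_1). \]
Take for $\cY$ first the map $A_1\to\Omega\Sigma A_1$, which has order at least $p_1+1$, and then the pullback square defining $\Omega\Sigma A_1$. This proves the claim.

The claim applies equally to suspensions of the $A_i$. Up to isomorphism, each transition map in the colimit defining $\partial_r^\epsilon(A_1,\dots,A_r)$ is a composite of loopings of such maps $t_i$. Therefore $\Phi_r(A_1,\dots,A_r)\to\partial_r^\epsilon(A_1,\dots,A_r)$ is negligible.
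\end{proof}

The case $e=0$ computes the first stage of the tower on which Theorem~\ref{thm:bm} is silent.

\begin{cor}\label{cor:obstruction}
For every cube $\cX$ of type $\epsilon$ as above,
\[ P_p(\delta\cX)\simeq P_p\big(\partial_r^\epsilon(A_1,\dots,A_r)\big). \]
\end{cor}

\subsection{The range for a given target}

We return to general $\cC$ and $\cD$. For $d\in\cD$ and $r\geq2$, let $s^\epsilon_r(d)$ be the least $k\geq r$ for which the functor $\partial_k^\epsilon$ of $\cD_d$ is not constant at the zero object. Put $s_r^\epsilon(d)=\infty$ if there is no such $k$. Let $\Fin_*$ be the category of finite pointed spaces.

\begin{theorem}\label{thm:optimal}
Let $r\geq2$ and $p_1,\dots,p_r\geq1$, and put $p=\sum p_i$. Let $\cX$ be an $r$-cube in $[\cC,\cD]$, based at $d$, whose edges in direction $i$ have order at least $p_i$.
\begin{enumerate}
\item[\emph{(1)}] If $\cX$ is strongly cocartesian, its gap map has order at least $p+s_r^\vee(d)-r$.
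\item[\emph{(2)}] If $\cX$ is strongly cartesian, its cogap map has order at least $p+s_r^\times(d)-r$.
\end{enumerate}
For all $\cD$, $d$ and $p_1,\dots,p_r$, each bound is attained by a cube in $[\Fin_*,\cD]$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:reduced} we may work with reduced functors to $\cD_d$. We show by induction on $e$, for all $r$ at once, that $E(r,e)$ holds if $\partial_k^\epsilon$ is trivial for $r\leq k<r+e$. The case $e=0$ is Theorem~\ref{thm:bm}. Suppose that $\partial_k^\epsilon$ is trivial for $r\leq k\leq r+e$. Then $E(r,e)$ and $E(r+1,e)$ hold by induction. Since $\partial_r^\epsilon$ is trivial, Proposition~\ref{prop:comparison} gives $E(r,e+1)$. This proves (1) and (2).

For the last assertion we may assume that $s=s_r^\epsilon(d)$ is finite. Choose $x_1,\dots,x_s\in\cD_d$ with $\partial_s^\epsilon(x_1,\dots,x_s)\neq*$. Put $p_i=1$ for $r<i\leq s$, and $q=p_1+\dots+p_s=p+s-r$. Using the tensoring of $\cD_d$ over $\Fin_*$, define
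\[ A_i(K)=K^{\wedge p_i}\otimes x_i. \]
We use two standard facts about a functor of $k$ variables \cite[Section~3]{G03}, \cite[Section~6.1.3]{HA}. If it is reduced in each variable, its restriction to the diagonal has order at least $k$. If it is $1$-excisive in each variable, this restriction is $k$-excisive.

The first fact gives $\ord A_i\geq p_i$. The second, with one variable for each smash factor, shows that $\partial_s^\epsilon(A_1,\dots,A_s)$ is $q$-excisive. Its value at $S^0$ is nontrivial. By Corollary~\ref{cor:obstruction}, the defect of the $s$-cube $\cZ(A_1,\dots,A_s)$ has order at most $q$. This defect is an iterated fiber of the defects of the $\{1,\dots,r\}$-faces. So one of these faces has defect of order at most $q$, and it attains the bound.
\end{proof}

\begin{example}
\begin{enumerate}
\item For spaces and $d=1$, all derivatives of the identity are nontrivial \cite{J95}, and $\partial_k^\times(x_1,\dots,x_k)=\Omega^kQ(x_1\wedge\dots\wedge x_k)$. Hence both bounds of Theorem~\ref{thm:bm} are sharp.
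\item For a stable category, $s_r^\vee(d)=s_r^\times(d)=\infty$.
\item Let $\mathscr O$ be an operad in spectra with $\mathscr O(0)=0$ and $\mathscr O(1)=\mathbb S$. By a theorem of Pereira, refined in \cite{BB26}, the $k$-th derivative of the identity of $\mathscr O$-algebras at the zero algebra has coefficient $\mathscr O(k)$. So $s_r^\vee(0)$ is the least $k\geq r$ with $\mathscr O(k)\neq0$. Operads concentrated in arities $1$ and $s$ show that every value $s\geq r$ occurs.
\end{enumerate}
\end{example}

\subsection{A counterexample for presentable targets}

Let $\cD$ be any presentable category. The $n$-excisive functors are still reflective in $[\Fin_*,\cD]$. A \emph{$P_n$-equivalence} is a map inverted by the reflection, that is, by $\Map(-,M)$ for every $n$-excisive $M$.

\begin{theorem}\label{thm:counterexample}
There are a pointed presentable category $\cD$ and a pushout square of a $P_0$-equivalence and a $P_1$-equivalence in $[\Fin_*,\cD]$ whose gap map is not a $P_2$-equivalence.
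\end{theorem}

\begin{proof}
Consider the accessible endofunctors of the category $\Sp$ of spectra
\[ L(x)=\prod_{n\geq0}\Sigma^{-n}x,\qquad G(x)=L(x)\wedge x. \]
Let $\cD$ be the category of pairs of spectra $(x,y)$ equipped with a map $G(x)\to y$. It is accessible, being a comma category of accessible functors. The colimit of a diagram $(x_i,y_i)$ is
\[ \big(\colim x_i,\ G(\colim x_i)\sqcup_{\colim G(x_i)}\colim y_i\big), \]
so $\cD$ is presentable. It has the zero object $(0,0)$, and its limits are computed componentwise. The projection $(x,y)\mapsto x$ has the left adjoint $\iota(x)=(x,G(x))$. Since the projection preserves $n$-excisive functors, $\iota$ preserves $P_n$-equivalences.

Define $A,B:\Fin_*\to\Sp$ by
\[ A(K)=\Sigma^\infty K,\qquad B(K)=(H\mathbb F_2\wedge K\wedge K)_{h\Sigma_2}. \]
Then $P_0A=0$ and $P_1B=0$. So in the pushout square
\[
\begin{tikzcd}
0\ar[r]\ar[d] & \iota B\ar[d]\\
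\iota A\ar[r] & \iota(A\oplus B)
\end{tikzcd}
\]
the left map is a $P_0$-equivalence and the top map is a $P_1$-equivalence. Since $L$ is exact, the gap map is
\[ 0\to(0,N),\qquad N=\Omega\big((LA\wedge B)\oplus(LB\wedge A)\big). \]
The functor $M=\Omega(P_1(LB)\wedge A)$ is $2$-excisive, and hence so is $(0,M)$. Maps $(0,N)\to(0,M)$ are the same as maps $N\to M$. It thus suffices to show that the canonical map $N\to M$ is not null. Evaluating at $S^0$, it is enough that $LB(S^0)\to P_1(LB)(S^0)$ is nonzero on $\pi_0$.

The spectrum $\Omega^kB(S^k)$ is the smash product of $H\mathbb F_2$ with the stunted projective space $\mathbb RP_k^\infty$, and the map to $\Omega^{k+1}B(S^{k+1})$ collapses the bottom cell. Therefore $\pi_0\Omega^kLB(S^k)=\prod_{n\geq k}\mathbb F_2$, and the transition maps are the projections. The map in question is then
\[ \prod_{n\geq0}\mathbb F_2\longrightarrow\colim_k\prod_{n\geq k}\mathbb F_2=\Big(\prod_{n\geq0}\mathbb F_2\Big)\Big/\bigoplus_{n\geq0}\mathbb F_2, \]
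which is nonzero.
\end{proof}

\appendix
\section{Left exact localizations with coefficients}\label{sec:appendix}

In this appendix the Goodwillie tower is replaced by arbitrary left exact localizations. By a \emph{congruence} $\cK$ in a topos $\cE$ we mean the class of maps inverted by an accessible left exact localization $\cE\to\cE/\!/\cK$. The \emph{acyclic product} $\cK\cdot\cL$ of \cite{ABFJ23} is the smallest congruence containing the maps $f\pp g$ with $f\in\cK$ and $g\in\cL$. It is associative and commutative, and its unit is the class of all maps.

For a presentable category $\cD$, the tensor product $\cE\otimes\cD$ is the category of $\cD$-valued sheaves on $\cE$. A map in it is a \emph{$\cK$-equivalence} if it is inverted by $\cE\otimes\cD\to(\cE/\!/\cK)\otimes\cD$.

\begin{theorem}\label{thm:congruences}
Let $\cK_1,\dots,\cK_r$ be congruences in a topos $\cE$. Let $\cD$ be a presentable category in which filtered colimits commute with finite limits. Let $\cX$ be an $r$-cube in $\cE\otimes\cD$ whose edges in direction $i$ are $\cK_i$-equivalences. If $\cX$ is strongly cocartesian, its gap map is a $(\cK_1\cdots\cK_r)$-equivalence. If $\cX$ is strongly cartesian, the same holds for its cogap map.
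\end{theorem}

The $n$-th stage of the Weiss tower is the localization at the $(n+1)$-st power of a congruence \cite[Thm.~B]{ABFJ26}. Hence Theorem~\ref{thm:bm} also holds in orthogonal calculus, for functors with values in any such $\cD$.

We begin with $\cE=[\cC,\cS]$, where $\cC$ is now any small category. Then $\cE\otimes\cD=[\cC,\cD]$. Its reflective subcategory $(\cE/\!/\cK)\otimes\cD$ consists of the \emph{$\cK$-local} functors, those $M$ for which $\Map(x,M(-))$ lies in $\cE/\!/\cK$ for every $x\in\cD$. It suffices to test this on a set of objects generating $\cD$ under colimits. The next lemma replaces Propositions~\ref{prop:envelope} and~\ref{prop:join}.

\begin{lemma}\label{lem:envelope2}
For $\cD$ as in the theorem there are a topos $\hD$ and a left exact full embedding $j:\cD\to\hD$ such that, for all congruences $\cK$ and $\cL$ in $[\cC,\cS]$:
\begin{enumerate}
\item[\emph{(1)}] The reflection of $[\cC,\hD]$ onto the $\cK$-local functors is left exact and preserves $[\cC,\cD]$. Hence the corresponding reflection of $[\cC,\cD]$ is left exact, and $j$ preserves $\cK$-equivalences.
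\item[\emph{(2)}] If $H:\cD\to\cD'$ preserves filtered colimits and $M:\cC\to\cD'$ is $\cK$-local, there is a $\cK$-local functor $M^H:\cC\to\hD$ with $\Map(HF,M)\simeq\Map(jF,M^H)$ naturally in $F$.
\item[\emph{(3)}] In $[\cC,\hD]$, the pushout product of a $\cK$-equivalence and an $\cL$-equivalence is a $(\cK\cdot\cL)$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a regular cardinal $\kappa$ such that $\cD$ is $\kappa$-presentable and its subcategory $\cD^\kappa$ of $\kappa$-compact objects is closed under finite limits. Let $\cA=\mathrm{Ind}(\cD^\kappa)\subseteq\PSh(\cD^\kappa)$ be the category of left exact presheaves. The restricted Yoneda embedding $j:\cD\to\cA$ is fully faithful. Its left adjoint $c$ takes a filtered diagram to its colimit. The functor $c$ is left exact, because every cospan in $\cA$ is a filtered colimit of cospans in $\cD^\kappa$ and filtered colimits are left exact in $\cD$.

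Let $\Sigma$ be the class of maps in $\cA$ inverted by $c$. It is closed under diagonals and under base change to representables. It is accessible, so it is generated under filtered colimits by a subset, which we may take to have the same closure properties. By Lemma~\ref{lem:sheaves}, the $\Sigma$-local presheaves form a topos $\hD$ with a left exact reflection $a$. Each $j(x)$ is $\Sigma$-local, and the unit $A\to jcA$ lies in $\Sigma$. So $a$ restricts to $jc$ on $\cA$, and $\cA\cap\hD=j(\cD)$.

(1). The category $[\cC,\PSh(\cD^\kappa)]$ has two accessible left exact reflections: composition with $a$, and localization at $\cK$ performed at each object of $\cD^\kappa$. The $\cK$-local functors $\cC\to\hD$ are the objects local for both. Choose a regular cardinal $\lambda$ such that both classes of local objects are closed under $\lambda$-filtered colimits. Apply the two reflections alternately $\lambda$ times, taking colimits at limit stages. This gives the reflection onto the intersection, which is therefore left exact. Both reflections preserve $\cA$-valued functors, the second because it is left exact, and so do filtered colimits. Thus the reflection of a $\cD$-valued functor takes values in $\cA\cap\hD=j(\cD)$.

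(2). For $K\in\cC$ let $M^H(K)$ be the presheaf $\Map(H(-),M(K))$ on $\cD^\kappa$. Since $H$ preserves filtered colimits, $\Map(A,M^H(K))\simeq\Map(H(cA),M(K))$ for all $A\in\cA$. So $M^H(K)$ is $\Sigma$-local, and taking $A=j(x)$ gives the stated equivalence. The functor $M^H$ is $\cK$-local, as one checks on the generators $j(x)$ with $x\in\cD^\kappa$.

(3). For a class $S$ of maps in a topos, let $S^{\mathsf a}$ be the smallest saturated class which contains $S$ and is stable under base change. We use two results. If $S$ is closed under diagonals, then $S^{\mathsf a}$ is the congruence generated by $S$ \cite{ABFJ22}. For all $S$ and $S'$ we have $S^{\mathsf a}\pp S'^{\mathsf a}\subseteq(S\pp S')^{\mathsf a}$ \cite{ABFJ23}.

Let $\phi:[\cC,\cS]\to[\cC,\hD]$ be composition with the left exact cocontinuous functor $\cS\to\hD$. The $\cK$-equivalences of $[\cC,\hD]$ form the strongly saturated class generated by the maps $\phi(f)\times x$ with $f\in\cK$ and $x\in\hD$. By (1) this class is a congruence, so it is the congruence generated by $\phi(\cK)$. As $\phi(\cK)$ is closed under diagonals, it equals $\phi(\cK)^{\mathsf a}$. Now (3) follows from the inclusion $\phi(\cK)\pp\phi(\cL)\subseteq\phi(\cK\cdot\cL)$.
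\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruences}]
Suppose first that $\cE=[\cC,\cS]$. Let a weight now assign a congruence to each $T\subseteq I$, with $w(\emptyset)$ the class of all maps and
\[ w(T)\cdot w(T')\subseteq w(T\cup T')\subseteq w(T). \]
In Sections~\ref{sec:cubes}, \ref{sec:topos} and~\ref{sec:transport}, read ``is a $w(T)$-equivalence'' for ``has order at least $w(T)$'', and replace sums of weights by acyclic products. Take as targets the categories allowed in the theorem, and as finitary functors those preserving filtered colimits. These targets are closed under passage to finite diagrams, and finite limit and pushout functors on them are finitary.

The proofs in those sections use three facts about orders. The first is that the maps of order at least $p$ are those inverted by a left exact reflection, computed componentwise in diagram categories. The others are Propositions~\ref{prop:envelope} and~\ref{prop:join}. Lemma~\ref{lem:envelope2} supplies all three. So Theorem~\ref{thm:weights} holds in this setting, and we apply it with $w(T)=\prod_{i\in T}\cK_i$.

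In general, write $\cE$ as a left exact localization of some $[\cC,\cS]$, and let $\cK_i'$ be the preimage of $\cK_i$. By Lemma~\ref{lem:envelope2}(1), $\cE\otimes\cD$ is a left exact localization of $[\cC,\cD]$. If $\cX$ is strongly cocartesian, its initial edges are $\cK_i'$-equivalences in $[\cC,\cD]$. They generate there a strongly cocartesian cube $\cX'$ whose reflection is $\cX$. By the first part, the gap map of $\cX'$ is a $(\cK_1'\cdots\cK_r')$-equivalence. This product is contained in the preimage of $\cK_1\cdots\cK_r$, since $[\cC,\cS]\to\cE$ preserves pushout products. Hence its reflection, which is the gap map of $\cX$, is a $(\cK_1\cdots\cK_r)$-equivalence. If $\cX$ is strongly cartesian, it remains so in $[\cC,\cD]$, and the same argument applies to its cogap map.
\end{proof}

\end{document}
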